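\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{setup}[thm]{}

\newcommand{\M}{\mathbf{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\sd}{{:}}

\begin{document}

\title{Finite K3 groups and the Monster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite group of automorphisms of a complex K3 surface
is a subquotient of the Monster. For 32 of the 41 possible saturated
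symplectic parts we prove that it is a subgroup. This covers every such
group whose order has a prime factor larger than 3.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{K3 group} is a group acting faithfully on a complex K3 surface.
Mukai \cite{Mu} showed that all finite symplectic K3 groups lie in one
sporadic simple group, the Mathieu group $M_{23}$. In their paper on
automorphisms of order 11, Oguiso and Zhang observed that only the Monster
$\M$ could play this role for arbitrary finite K3 groups, and asked whether
it does \cite[Proposition 1.8, Question 1.9]{OZ}. Our aim is to show that it
does in the sense of subquotients, and in most cases in the sense of
subgroups.

Let $X$ be a complex K3 surface and $G\le\Aut(X)$ a finite group. The action
on $H^{2,0}(X)$ gives an exact sequence
$$1\to G_N\to G\overset{\rho}{\to}\mu_n\to 1 .$$
For a finite symplectic group $H$ we put
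$$F(H)=H^2(X,\Z)^H,\qquad L(H)=F(H)^\perp .$$
The automorphisms of $X$ acting trivially on $F(G_N)$ form a finite
symplectic group $N\supseteq G_N$, which is normalized by $G$. We call $N$
the \emph{saturated symplectic part} of $G$, and write $r$ for the rank of
$F(N)$.

We denote by $C_m$, $D_m$, $Q_m$, $SD_m$ the cyclic, dihedral, quaternion and
semidihedral groups of order $m$. The symbols $p^d$, $A\sd B$ and $A\circ B$
stand for an elementary abelian group, a split extension and a central
product. By \cite{Mu}, \cite{Xi} and \cite{Ha} (see also
\cite[Table 1]{HM}) there are 41 possibilities for $N$:
$$
\begin{array}{c|l}
r & N\\ \hline
22 & 1\\
14 & C_2\\
10 & C_3,\ 2^2\\
8 & C_4,\ S_3,\ 2^3\\
7 & D_8,\ 2^4\\
6 & D_{10},\ A_4,\ C_2\times S_3,\ 3^2\sd C_2,\ C_2\times D_8\\
5 & Q_8,\ S_4,\ 2^4\sd C_3,\ 2^2\wr C_2,\ Q_8\circ Q_8\\
4 & SD_{16},\ C_5\sd C_4,\ C_7\sd C_3,\ 3^2\sd C_4,\ S_3\times S_3,\
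    C_2\times S_4,\\
  & A_5,\ A_{4,3},\ 2^4\sd S_3,\ U_{64},\ B_{192}\\
3 & T_{48},\ N_{72},\ M_9,\ S_5,\ L_2(7),\ H_{192},\ T_{192},\ A_{4,4},\
    A_6,\ F_{384},\ M_{20}
\end{array}
$$
Here $A_{a,b}=(S_a\times S_b)\cap A_{a+b}$, the group $U_{64}$ is a Sylow
2-subgroup of $GL_4(2)$, and $B_{192}=C_4^2\sd A_4$. The last row consists of
Mukai's maximal groups; in particular
\begin{gather*}
T_{48}=GL_2(3),\quad N_{72}=3^2\sd D_8,\quad M_9=3^2\sd Q_8,\quad
H_{192}=2^4\sd D_{12},\\
T_{192}=(Q_8\circ Q_8)\sd S_3,\quad F_{384}=C_4^2\sd S_4,\quad
M_{20}=2^4\sd SL_2(4).
\end{gather*}

Three examples show the range of groups to be dealt with.

\begin{example}
The cyclic group $C_m$ is a K3 group exactly when $\varphi(m)\le 20$
\cite{Ke}. For $m=17$ or $19$ it is not a subquotient of $M_{23}$, or even
of the Conway group $Co_0$. All these $m$ are orders of elements of $\M$.
\end{example}

\begin{example}
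The largest finite K3 group is Kondo's extension of $M_{20}$ by $\mu_4$, of
order 3840 \cite{Ko2}. Our proof places it in the sextet group of $M_{24}$,
which is also a subgroup of the Held group and hence of $\M$.
\end{example}

\begin{example}\label{Fermat}
The projective automorphisms of the Fermat quartic form the group
$C_4^3\sd S_4$ of order 1536, with $N=F_{384}$ and $n=4$ (see \cite{Og}).
Our proof exhibits it as a subquotient of the subgroup $2^{1+24}.Co_1$
of $\M$.
\end{example}

Call $N$ \emph{exceptional} if it is one of the nine groups
$$SD_{16},\ \ T_{48},\ \ C_2\times D_8,\ \ Q_8\circ Q_8,\ \ 2^2\wr C_2,\ \
U_{64},\ \ B_{192},\ \ T_{192},\ \ F_{384}.$$

\begin{theorem}[Main Theorem]\label{main}
Let $G$ be a finite group of automorphisms of a complex K3 surface, with
saturated symplectic part $N$.
\begin{itemize}
\item[(1)] $G$ is the quotient of a subgroup of $\M$ by a normal
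$2$-subgroup.
\item[(2)] If $N$ is not exceptional, then $G$ is isomorphic to a subgroup
of $\M$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(1)] The Monster is the unique sporadic simple group having every
finite K3 group as a subquotient.
\item[(2)] A finite K3 group embeds in $\M$ if its order is divisible by a
prime $p\ge5$. In particular every non-solvable finite K3 group embeds
in $\M$.
\end{itemize}
\end{corollary}

\begin{remark}
(1) The question in \cite{OZ} asks for embeddings. For the nine exceptional
$N$ we obtain only subquotients in general, so we do not settle it
completely. Note that the inclusion $M_{23}\subset Co_1$, which links
Mukai's theorem to $\M$, also yields only a subquotient.

(2) Finite non-symplectic actions were classified, with computer
assistance, by Brandhorst and Hashimoto \cite{BHa} when $r=3$ and by
Brandhorst and Hofmann \cite{BHo} in general. There are 4167 deformation
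classes of saturated actions. We do not use these classifications. Instead
we restrict the extension $G$ of $N$ by a few geometric lemmas and treat all
extensions that remain.

(3) The idea of moving $L(H)$ into a definite unimodular lattice of rank 24
is due to Kondo and Mukai \cite{Ko1}; for the Leech lattice version see
\cite{Hu} and \cite{HM}. We rely on the published tables in \cite{Atlas},
\cite{Ha}, \cite{HM} and \cite{Xi}, and make no further machine computation.
\end{remark}

A natural test case for what remains is the following.

\begin{question}
Is the group $C_4^3\sd S_4$ of Example $\ref{Fermat}$ a subgroup of $\M$?
\end{question}

\section{Proof of the main Theorem}

Both assertions pass to subgroups. We therefore replace $G$ by $GN$ and
assume that $G_N=N$. We first collect the results on K3 surfaces that we
quote.

\begin{setup}\label{facts}
{\bf Known facts.}

(K1) A symplectic involution has 8 fixed points, trace 6 on $H^2(X,\Z)$, and
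coinvariant lattice $E_8(2)$. A finite abelian symplectic group has order at
most 16 (\cite{Ni1}, \cite{Mu}).

(K2) An automorphism of finite order $m$ has $\varphi(m)\le20$ \cite{Ke}.

(K3) Let $x$ be a non-symplectic involution. If its invariant lattice has
rank 18 and discriminant group $2^4$, then $X^x$ consists of eight disjoint
smooth rational curves. If this lattice has rank 2, then
$X/\langle x\rangle$ is a Hirzebruch surface \cite[\S4]{Ni2}.

(K4) We have $F(2^4)=F'(2)$ with $F'$ even of signature $(3,4)$. Also
$F(H_{192})=\langle4\rangle\oplus\langle8\rangle\oplus\langle12\rangle$, and
the form on $F(T_{192})$ is divisible by 4 (\cite{Ha}; the last two lattices
are reproduced in \cite[Table 1]{BHa}).

(K5) Let $H$ be a symplectic group isomorphic to $2^4$, $B_{192}$ or
$T_{192}$. Then $L(H)(-1)$ is a primitive sublattice of the Leech lattice,
and its orthogonal complement is respectively no.~10, 37 or 76 in
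\cite[Table 1]{HM}. In these three rows $\bar i^G=1$, that is, the isometry
group of the complement maps onto that of its discriminant form. Hence every
isometry of $L(H)$ extends to the Leech lattice. By the same table, the
pointwise stabilizer in $Co_0$ of a sublattice of rank greater than 12 has
order at most 2.
\end{setup}

Write $n=n_2k$ with $n_2$ a power of 2 and $k$ odd. Choose $g\in G$ such
that $\rho(g)$ generates $\mu_n$ and every prime factor of the order of $g$
divides $n$. Let $g=g_2g'$ be the decomposition into the 2-part and the odd
part, and let $\alpha$ be the automorphism of $N$ induced by $g$. If $N$ is
a 2-group, then $g'$ has order $k$.

\begin{lemma}\label{basic}
We have $\varphi(n)\le r-1$. No symplectic involution is an eighth power in
$G$. In particular $g_2^{n_2}=1$ if $8\mid n$, and $g_2^8=1$ if $n_2\le8$.
\end{lemma}

\begin{proof}
On $F(N)$ the element $g$ has a primitive $n$-th root of unity as an
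eigenvalue, and it fixes a K\"ahler class. This gives the inequality. If
$h^8$ were a symplectic involution, then $h$ would act with order 16 on its
coinvariant lattice $E_8(2)$. But $W(E_8)$ has no element of order 16.
\end{proof}

Thus $n\in\{1,2,3,4,6\}$ if $r\le4$, and $n\in\{1,\dots,6,8,10,12\}$ if
$r\le6$.

\begin{lemma}\label{odd}
Let $H$ be a symplectic group. Let $h$ be an automorphism of odd order $m$
which commutes with $H$ and acts on $H^{2,0}(X)$ with order $m$.
\begin{itemize}
\item[(1)] If $H\simeq C_4$, then $m\ne7,9$.
\item[(2)] If $H\simeq Q_8$, then $m\ne5$.
\item[(3)] If $H\simeq 2^3$, then $m=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose not. In (3) we may take $m$ prime. So $m$ is a power of a prime $p$;
put $h_0=h^{m/p}$. Let $Y$ be the K3 surface resolving $X/H$, let
$R\subset H^2(Y,\Z)$ be the span of the exceptional curves, and let $\bar R$
be its primitive closure. By \cite{Xi}, the group $\bar R/R$ is dual to
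$H/[H,H]$, and in the three cases $R$ is of type
$$4A_3+2A_1;\qquad 2D_4+3A_3\ \text{ or }\ 4D_4+A_1;\qquad 14A_1 .$$
In the last case two singular points belong to each involution of $H$. In
every case it follows that $h_0$ maps each exceptional curve to itself.

The 2-rank of $R^*/R$ is 6, at least 7, and 14 respectively, while that of
$\bar R/R$ is 1, 2, 3. So the 2-rank $l$ of $\bar R^*/\bar R$ is at least
4, 3, 8. The lattice $H^2(Y,\Z)^{h_0}$ contains $\bar R$ primitively and has
odd discriminant, so its rank is at least $\operatorname{rank}R+l$. Its rank
is also at most $22-\varphi(m)$. As $\operatorname{rank}R=14,17,14$, we get
$\varphi(m)\le4,2,0$, a contradiction.
\end{proof}

In particular, if $N$ is a 2-group containing $2^3$, then
$\langle g'\rangle$ acts faithfully on $N$.

Next we list the subgroups of $\M$ that will receive $G$. We write
$O^\pm_{2m}(2)$ for the \emph{full} orthogonal group, $P$ for a Sylow
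2-subgroup of $S_8$, and $\Omega$ for the simple group $P\Omega_8^+(3)$.
Recall that $Sp_6(2)$ contains $S_8$ and $W(E_6)$, and that $Sp_8(2)$
contains $S_{10}$ and $S_3\times Sp_6(2)$.

\begin{lemma}\label{hosts}
The Monster contains the following groups.
\begin{itemize}
\item[(a)] $S_3\times Fi_{23}$, $\ S_3\times S_4\times Sp_6(2)$, and
$2^2\times C_{16}$.
\item[(b)] $S_5\times S_{10}$.
\item[(c)] $S_4\times Sp_8(2)$, $\ C_2\times O_{10}^-(2)$, and the
non-abelian group $2^2\sd C_{16}$.
\item[(d)] $C_2\times(S_4\wr C_2)\times W(D_5)$, hence $C_2\times P\times P$.
\item[(e)] $M_{11}\times\Aut(A_6)$ and $C_3\times Q_{16}$.
\item[(f)] $\Aut(M_{20})$, hence $2^4\sd\Gamma L_2(4)$.
\item[(g)] A central extension $2.\Aut(\Omega)$ pulled back from a central
extension of $\Out(\Omega)=S_4$.
\end{itemize}
Moreover, there is an element of order $m$ in $\M$ if $\varphi(m)\le20$, in
$Fi_{23}$ if $\varphi(m)\le12$, and in $Sp_8(2)$ if $\varphi(m)\le8$ and
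$m\ne16$.
\end{lemma}

\begin{proof}
The element orders and the subgroups named in this proof are taken from
\cite{Atlas}; see also \cite{No}.

(a) We have $S_3\times Fi_{23}\subset 3.Fi_{24}\subset\M$ and
$S_4\times Sp_6(2)\subset Fi_{23}$. The group $Fi_{23}$ contains $2.Fi_{22}$
and has no element of order 32, while $Fi_{22}$ has one of order 16. So
$C_2\times C_{16}\subset Fi_{23}$.

(b) The subgroup $(A_5\times A_{12})\sd2=A_{5,12}$ of $\M$ contains
$S_5\times S_{10}$.

(c) In the $Y_{555}$ presentation of $\M\wr C_2$, the subgroup
$Y_{551}\simeq O_{10}^-(2)$ commutes with the $S_4$ generated by the last
three nodes of the third arm. The intersection of their product with
$\M\times\M$ is the group $\Gamma$ of pairs
$(\sigma,x)\in S_4\times O_{10}^-(2)$ in which the parity of $\sigma$ equals
the Dickson invariant of $x$. Both minimal normal subgroups of $\Gamma$ are
normalized by a node, and a node interchanges the two factors $\M$. Hence
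$\Gamma$ projects injectively to $\M$.

A transvection of $O_{10}^-(2)$ has centralizer $C_2\times Sp_8(2)$, so
$\Gamma\supset S_4\times Sp_8(2)$. Taking
$\sigma\in\langle(12),(34)\rangle$ gives $C_2\times O_{10}^-(2)$. A
unipotent $x$ with a single Jordan block has order 16 and odd Dickson
invariant, and $((12),x)$ generates $2^2\sd C_{16}$ together with the normal
four-group of $S_4$.

(d) The subgroup $2^8\sd O_8^-(2)$ of $O_{10}^-(2)$ contains
$(2^4\sd O_4^+(2))\times(2^4\sd O_4^-(2))$. The two factors are
$S_4\wr C_2$ and $W(D_5)\supset C_2\wr S_4$.

(e) The first group is maximal in $\M$. The second lies in
$7^{1+4}\sd(3\times2S_7)$.

(f) The normalizer $M_{20}.S_4$ of a four-point stabilizer in $M_{24}$ is
$\Aut(M_{20})$, of order 23040. It lies in the sextet group $2^6\sd3.S_6$,
which is isomorphic to a maximal subgroup of $He\subset\M$.

(g) The subgroup $(3^2\sd2\times\Omega).S_4$ of $\M$ maps onto
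$\Aut(\Omega)$ with kernel $3^2\sd2$. Take the centralizer of an involution
of the kernel. It still maps onto $\Aut(\Omega)$ by the Frattini argument,
and it contains $\Omega$ as a normal subgroup.
\end{proof}

We refer to these groups by their letters. To use (g) we need an explicit
subgroup of $\Aut(\Omega)$.

\begin{setup}\label{K}
Give $W=\F_3^2\otimes\F_3^2$ the symmetric form $\det\otimes\det$. Its group
of similitudes is
$$K=(GL_2(3)\otimes GL_2(3))\sd\langle\tau\rangle ,$$
where $\tau$ interchanges the factors. The multiplier is given by
$\lambda(x\otimes y)=\det x\det y$ and $\lambda(\tau)=1$. The group
$E=Q_8\otimes Q_8\simeq Q_8\circ Q_8$ is normal in $K$, and
$K/\{\pm1\}=S_4\wr C_2=\Aut(E)$. Since $W$ has an orthonormal basis, a Sylow
2-subgroup of $\ker\lambda=O_4^+(3)$ is isomorphic to $P$. Every 2-element
of $K$ has order dividing 8, because $((x\otimes y)\tau)^2=xy\otimes yx$.
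The action on $W\perp W$ gives an inclusion
$$K*K:=\{(a,j)\in K\times K\mid\lambda(a)=\lambda(j)\}/\langle(-1,-1)\rangle
\ \subset\ \Aut(\Omega).$$
In $GL_2(3)$ we fix an element $u$ of order 3, an element $w$ of order 8 (so
$w^4=-1$ and $\det w=-1$), and
$$s=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
q=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
\end{setup}

\begin{lemma}\label{SL}
The group $H=(SL_2(3)\circ C_8)\times C_3$ embeds in $\M$.
\end{lemma}

\begin{proof}
Embed $H$ in $K*K$ by sending $x\in SL_2(3)$ to $(x\otimes1,1)$, a generator
$c$ of $C_8$ to $(1\otimes s,w\otimes1)$, and a generator of $C_3$ to
$(1,1\otimes u)$. The image of $K*K$ in $\Out(\Omega)$ is a 2-group.
Therefore $SL_2(3)\times C_3$ and $c^2=(1,w^2\otimes1)$ lie in $\Omega$,
since they lie in subgroups generated by elements of order 3. So
$H\to\Out(\Omega)$ factors through $H/(SL_2(3)\times C_3)=C_4$, and its
image has order at most 2. Such a map lifts to any central extension of
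$\Out(\Omega)$ by $C_2$. Hence $H$ embeds in (g).
\end{proof}

We now prove assertion (2) of the main Theorem, beginning with the groups
$N$ that are abelian.

\begin{lemma}\label{block}
Let $H=A\langle h\rangle$, where $A$ is a normal elementary abelian
$2$-subgroup and $H/A$ has order $m$, a power of $2$. If $z=h^m\ne1$, then
there is an $h$-stable decomposition $A=J\oplus A'$ with $z\in J$, and $H$
embeds in $(C_2\wr C_m)\times AGL(A')$. If $h$ has only one Jordan block on
$A$, then $A'=0$.
\end{lemma}

\begin{proof}
Write $z=(h-1)^ev$ with $e$ maximal. Then $v$ generates a Jordan block $J$
which is a direct summand, with complement $A'$ say. Identify $J$ with a
submodule of $\F_2[C_m]$; then $z$ is the sum of all basis vectors. Send $h$
to the product of one basis vector and the generator of $C_m$. Its $m$-th
power is $z$, so we obtain $H/A'\subset C_2\wr C_m$. The group
$H/J=A'\sd C_m$ maps to $AGL(A')$, injectively on $A'$.
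\end{proof}

\begin{proposition}\label{abelian}
If $N$ is abelian or $N=S_3$, then $G$ embeds in $\M$.
\end{proposition}

\begin{proof}
If $G$ is cyclic, use (K2). If not, and $N=C_2$, $C_3$ or $S_3$, then
$G\subset S_3\times C_n$ with $\varphi(n)\le12$. So
$G\subset S_3\times Fi_{23}$.

Let $N=C_4$ or $2^2$, so that $\varphi(n)\le8$. If $g^n=1$, then
$G\subset S_4\times C_n$. This lies in $S_4\times Sp_8(2)$ unless $n=16$. For
$n=16$ we have $G=2^2\times C_{16}$ or $2^2\sd C_{16}$, which occur in (a)
and (c).

Suppose that $g^n\ne1$. Then $g$ centralizes an involution of $N$, so $g'$
centralizes $N$. Thus $G=G_2\times C_k$ with $G_2=N\langle g_2\rangle$, and
$n_2\in\{2,4\}$ by Lemma \ref{basic}. If $N=C_4$, then $k\le5$ by Lemma
\ref{odd}. Either $|G_2|=8$, or $|G_2|=16$, $g_2$ has order 8 and $g_2^2$ is
central. In the latter case $G_2$ is $C_8\times C_2$ or the modular group
$C_8\sd C_2\subset S_8$. So $G_2\subset S_{10}$, and $G$ lies in (b). If
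$N=2^2$, then $G_2\subset(C_2\wr C_{n_2})\times C_2$ by Lemma \ref{block}.
For $n_2=2$ this gives $G\subset D_8\times C_n$, which lies in (c). For
$n_2=4$ we have $k\le5$, and $G$ lies in (b).

Let $N=2^3$ or $2^4$. Then $\varphi(n)\le6$, and $\langle g'\rangle$ acts
faithfully on $N$, so $k\in\{1,3,5,7\}$.

Assume $k=1$, so $n\le8$. If $g^n\ne1$, then $n\le4$. Since
$AGL_3(2)\subset S_8$, Lemma \ref{block} gives $G\subset P\times P$. If
$g^n=1$, then $G\subset(N\sd\langle\alpha\rangle)\times C_8$. The first
factor lies in $C_2\times P$ if $N=2^3$ or if $\alpha$ has a Jordan block of
size 1. Otherwise the blocks have sizes $(4)$ or $(2,2)$, so $\alpha$
permutes a basis and the first factor lies in $P$. In all these cases $G$
lies in (d).

Assume $k>1$. Then $n_2\le4$, and $n_2\le2$ if $k\ge5$. Put $N_1=[N,g']$ and
$N_0=C_N(g')$. As $g^n\in N_0$, we have
$$G\subset G_1\times G_0,\qquad G_1=N_1\sd\langle\alpha|_{N_1}\rangle,\quad
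G_0=N_0\langle g_2\rangle .$$
If $|N_1|=4$, then $G_1\subset S_4$. The group $G_0$ lies in $D_8\times C_4$
or, by Lemma \ref{block}, in $(C_2\wr C_4)\times C_2$; so
$G_0\subset S_{10}$. If $|N_1|\ge8$, then $|G_0|\le4$, and we claim that
$G_1\subset S_{10}$. For $k=7$ we have $G_1\subset AGL_3(2)$. For $k=5$ we
have $G_1=2^4\sd C_5\subset C_2\wr C_5$. For $k=3$ the element $g'$ makes
$N_1$ a plane over $\F_4$, of which $g_2$ permutes a basis, so
$G_1\subset A_4\wr C_2$. Thus $G$ always lies in (b).
\end{proof}

\begin{proposition}\label{centre}
If $N=D_8$, $Q_8$, $C_2\times S_3$ or $C_2\times S_4$, then $G$ embeds
in $\M$.
\end{proposition}

\begin{proof}
Let $N=D_8$ or $Q_8$. By Lemmas \ref{basic} and \ref{odd}, $n$ divides 8, 10
or 12, and $k\le3$ if $N=Q_8$.

If $g'$ acts non-trivially, then $N\langle g'\rangle=SL_2(3)$. The element
$g_2$ centralizes it, because $\Aut(Q_8)=S_4$ has no element of order 6. So
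$G$ is $SL_2(3)\times C_{n_2}$ or $SL_2(3)\circ C_{2n_2}$, with $n_2\le4$.
The first lies in (b), and the second is covered by Lemma \ref{SL}.

Otherwise $G=G_2\times C_k$ with $G_2=N\langle g_2\rangle$. Let
$\zeta=\zeta_8$. Realize $N$ in $GL_2(\C)$, generated by
$\operatorname{diag}(\zeta^2,\zeta^{-2})$ and an antidiagonal matrix with
entries $\pm1$. Put $d=\operatorname{diag}(\zeta,\zeta^{-1})$ for $D_8$ and
$d=\operatorname{diag}(\zeta,\zeta^3)$ for $Q_8$. Then $N\langle d\rangle$
is $D_{16}$ or $SD_{16}$, a subgroup of $P$, and $d$ represents the only
class of involutions in $\Out(N)$. After changing the identification and
multiplying $g_2$ by an element of $N$, we may assume that $g_2$ acts as
$e\in\{1,d\}$. Then $g_2^{n_2}=\pm e^{n_2}$, and the sign is $+$ if $n_2=1$
or $8$.

If the sign is $+$, then $G\subset P\times C_n$. This lies in (d), (b) or
(a) according as $n$ divides 8, 10 or 12. If the sign is $-$, then
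$G_2\simeq\langle N,\zeta^2e\rangle$ for $n_2=2$ and
$G_2\simeq\langle N,\zeta e\rangle$ for $n_2=4$. The groups
$\langle N,\zeta^2\rangle$ and $\langle N,\zeta d\rangle$ lie in
$C_4\wr C_2\subset S_8$, and $\langle D_8,\zeta^2d\rangle=SD_{16}\subset S_8$.
In these cases $G$ lies in (b). There remain
$\langle Q_8,\zeta^2d\rangle=Q_{16}$ and
$\langle N,\zeta\rangle=Q_8\circ C_8$. In both cases $k\le3$, so (e) and
Lemma \ref{SL} apply.

Now let $N=\langle z\rangle\times H$ with $H=S_3$ or $S_4$. Since $H$ has no
centre and no outer automorphism, $G/\langle z\rangle=H\times C_n$. Let
$C=\langle z,c\rangle$ be the preimage of $C_n$. Then $G=C\sd H$, and $H$
acts on $C$ either trivially or through its sign character by the involution
$t\colon c\mapsto cz$.

In the first case $G=H\times C$. Here $C$ is $C_2\times C_n\subset S_{10}$,
or is cyclic of order $2n$, where $2n\ne16$ by Lemma \ref{basic}. So
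$G\subset S_4\times Sp_8(2)$. In the second case
$$G\subset H\times(C\sd\langle t\rangle)=H\times G_2\times C_k,$$
where $G_2$ is an extension of $\langle z,t\rangle=2^2$ by $C_{n_2}$, acting
with one Jordan block. If it splits, as it does for $n=8$, then
$G_2\subset D_8\times C_{n_2}$. If not, $G_2\subset C_2\wr C_{n_2}$ by Lemma
\ref{block}. Hence $G\subset S_4\times S_8\times C_3$ for $n\mid12$, and
$G\subset S_3\times D_8\times C_n$ for $n=8,10$. Both lie in (a).
\end{proof}

All remaining non-exceptional $N$ have trivial centre, so that
$$G\subset\Aut(N)\times C_n .$$
We use the following standard fact. Suppose that $N=A\sd H$, where $A$ is
characteristic and elementary abelian and $H\subset GL(A)$. If $H$ has a
normal subgroup of order prime to $|A|$ with no non-zero fixed vector, then
all complements of $A$ are conjugate, and
$$\Aut(N)=A\sd N_{GL(A)}(H). \eqno(*)$$
In $2^4\sd C_3$, $2^4\sd S_3$ and $H_{192}$ an element $c$ of order 3 has no
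non-zero fixed vector in $2^4$. The normalizer of $\langle c\rangle$ in
$GL_4(2)$ is $\Gamma L_2(4)$. We have $\Gamma L_2(4)/\langle c\rangle=S_5$,
and the odd permutations invert $c$. The preimage of $S_3\times S_2\subset S_5$
normalizes a Sylow 3-subgroup of $GL_4(2)$, whose normalizer is
$S_3\wr C_2$. Therefore
$$\text{the preimage of $S_3\times S_2$ in $2^4\sd\Gamma L_2(4)$ lies in
$S_4\wr C_2$.}\eqno(**)$$

\begin{proposition}\label{centreless}
If $N$ is not exceptional, has trivial centre, and is neither $2^4\sd C_3$
nor $M_{20}$, then $G$ embeds in $\M$.
\end{proposition}

\begin{proof}
The cases $N=1$ and $S_3$ have been treated. If $N$ is $D_{10}$, $A_4$,
$S_4$, $C_5\sd C_4$, $A_5$ or $S_5$, then $\Aut(N)\subset S_5$ and
$C_n\subset S_{10}$, so (b) applies.

For the following groups $C_n\subset S_5$ and $\Aut(N)\subset S_{10}$, so (b)
applies again. The automorphism groups of $C_7\sd C_3$, $L_2(7)$ and $A_6$
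act faithfully on 7, 8 and 10 points. Those of $3^2\sd C_4$,
$S_3\times S_3$, $N_{72}$ and $M_9$ lie in $AGL_2(3)\subset S_9$ by $(*)$.
That of $A_{4,4}=2^4\sd(3^2\sd C_2)$ lies in $S_4\wr C_2$ by $(*)$. So does
that of $2^4\sd S_3$, by $(*)$ and $(**)$, because $S_3/\langle c\rangle$ is
generated by a transposition. Three groups remain.

\emph{Case $N=3^2\sd C_2$.} Here $\Aut(N)=AGL_2(3)\subset S_9$ and
$\Out(N)=S_4$. For $n\le6$ use (b). For $n=8,10$ the image of $G$ in
$\Aut(N)$ lies in $3^2\sd SD_{16}\subset M_{11}$, and $C_n\subset\Aut(A_6)$;
use (e). Let $n=12$. If $g$ has order 3 or 4 in $\Out(N)$, then $G$ embeds
in $S_9\times C_4$ or $S_9\times C_3$ respectively. Otherwise the image of
$G$ in $\Aut(N)$ lies in $3^2\sd D_8\subset S_6$, and $S_6\times C_{12}$ lies
in (a).

\emph{Case $N=A_{4,3}$.} The minimal normal subgroups of $N$ are $C_3$ and
$2^2$, with quotients $S_4$ and $3^2\sd C_2$. Conjugation on these quotients
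gives a map $G\to S_4\times AGL_2(3)$, injective on $N$. The second
component preserves the direction in the affine plane given by $C_3$. So it
lands in $S_3\wr S_3\subset W(E_6)$, and the image of $g$ in $PGL_2(3)$ has
order at most 3. If the order is 3, then
$G\subset S_4\times W(E_6)\times C_2$, which lies in (a). Otherwise $G$
preserves a second direction, and $C_3$ acts non-trivially on the three
lines in that direction. Then $G\subset S_4\times S_3\times C_n$, which lies
in (b).

\emph{Case $N=H_{192}$.} The group $\mu_n$ acts faithfully on $F(N)$, so
$n\le2$ by (K4). The subgroup $2^4\sd C_3$ is characteristic in $N$ and has
trivial centralizer in $N$. If its centralizer in $G$ is trivial, then
$G\subset2^4\sd\Gamma L_2(4)$ by $(*)$, and (f) applies. Otherwise
$G=N\times C_2$. The image of $N$ in $S_5$ is a four-group containing an odd
permutation, so $N\subset S_4\wr C_2$ by $(**)$, and $G$ lies in (b).
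\end{proof}

The next proposition is the main geometric step. In it $G_N$ need not be
saturated. If $V\simeq2^4$ is symplectic, then by (K1) the space
$L(V)\otimes\Q$ is the sum of 15 lines, one for each non-trivial character
of $V$.

\begin{proposition}\label{dich}
Suppose that $G$ has a normal symplectic subgroup $V\simeq2^4$, and that
some element $x\ne1$ of $G$ acts on $L(V)$ as $\eta=\pm1$. Then $G_N$ embeds
in $S_8$, and $G$ embeds in $\M$.
\end{proposition}

\begin{proof}
Put $F=F(V)=F'(2)$. The element $x$ acts as $\eta$ on
$F^*/F\simeq L(V)^*/L(V)$, and $F^*\supset\frac12F$. Hence $x\equiv1$
modulo 2 on $F$. As $x$ has finite order, $x^2=1$, and $F=F_+\oplus F_-$ is
the orthogonal sum of the eigenlattices of $x$.

By (K1) we have $C_G(V)\cap G_N=V$. Now $x$ centralizes $V$, and no
non-trivial element of $V$ is a scalar on $L(V)$. So $x$ is a non-symplectic
involution. This holds for every $x$ as in the statement, and such elements
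form a normal subgroup together with 1. That subgroup embeds in $\mu_n$, so
it has order 2, and $x$ is central in $G$.

The element $x$ acts on the discriminant group of $F_{-\eta}$ both as $\eta$
and as $-\eta$, so this group is killed by 2. Hence $F_{-\eta}(1/2)$ is
unimodular, and it is even by (K4). The lattices $F_+$ and $F_-$ have one
and two positive squares, and $F$ has four negative ones. Thus
$$F_-\simeq U(2)^{\oplus2}\ \text{ if }\eta=1,\qquad
F_+\simeq U(2)\ \text{ if }\eta=-1,$$
where $U$ is the hyperbolic plane.

Let $\eta=1$. Then $F_-$ is the anti-invariant lattice of $x$ in
$H^2(X,\Z)$. By (K3), $X^x$ consists of eight rational curves, and we obtain
$G\to S_8$. This map is injective on $V$, since an involution preserving all
eight curves would have at least 16 fixed points. Its kernel therefore
centralizes $V$ and meets $G_N$ trivially. The kernel acts by signs on the
15 lines, so it is a 2-group. The orbits of $V$ on the curves have lengths
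$(4,4)$, $(4,2,2)$ or $(2,2,2,2)$. So the image of $G$ lies in
$S_4\wr C_2$ or in $C_2\wr S_4\subset W(D_5)$.

Let $\eta=-1$. Then $F_+$ is the invariant lattice of $x$. By (K3),
$S=X/\langle x\rangle$ is a Hirzebruch surface, and $V$ acts faithfully on
$S$ and trivially on its Picard group. Unless $S=\PP^1\times\PP^1$, a finite
subgroup of $\Aut(S)$ has a cyclic normal subgroup with quotient in
$PGL_2(\C)$, so it cannot be $2^4$. Hence $S=\PP^1\times\PP^1$ and
$V=2^2\times2^2\subset PGL_2(\C)^2$. Therefore $G/\langle x\rangle$ lies in
the normalizer $S_4\wr C_2$ of $V$.

In both cases we have found a map from $G$ to $S_4\wr C_2$ or $C_2\wr S_4$
whose kernel is a 2-group meeting $G_N$ trivially. In particular
$G_N\subset S_8$. As $\varphi(n)\le6$, it also follows that $n$ divides 8 or
12. Both $S_4\wr C_2$ and $W(D_5)$ have elements of orders 8 and 12. So $G$
lies in (d).
\end{proof}

\begin{proposition}\label{M20}
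If $N=2^4\sd C_3$ or $M_{20}$, then $G$ embeds in $\M$.
\end{proposition}

\begin{proof}
Let $V=O_2(N)=2^4$. If $C_G(N)=1$, then $G\subset\Aut(N)$ and (f) applies.
So let $C_G(N)\ne1$. By Proposition \ref{dich} we may assume that only the
identity acts on $L(V)$ as a scalar. The cyclic group $C_G(N)$ then acts
faithfully by signs on the 15 lines. So it is generated by a central
involution of $G$ which is not a scalar. Hence $G$ is not transitive on the
15 lines.

It follows that $N=V\sd\langle c\rangle$ with $c$ of order 3, and that the
image of $G$ in $S_5$, which is cyclic of order $n/2$, does not have order
5. Unless it is generated by a 4-cycle, this image lies in a subgroup
$S_3\times S_2$. Then $n\mid12$, and $G\subset(S_4\wr C_2)\times C_n$ by
$(**)$, so (d) applies.

In the remaining case $n=8$. By the Frattini argument we may choose the
2-element $g$ to normalize $\langle c\rangle$. Then $G=V\sd D$ with
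$D=\langle c\rangle\sd\langle g\rangle$, where $g$ has order 8 and inverts
$c$, and $g^2$ has Jordan blocks $(2,2)$ on $V$. We embed this group in
$O_{10}^-(2)$.

The stabilizer of a totally singular plane is
$2^{1+12}\sd(GL_2(2)\times O_6^-(2))$. The quotient of $2^{1+12}$ by its
centre is $\F_2^2\otimes\F_2^6$, and the squaring map sends
$e_1\otimes v+e_2\otimes v'$ to the inner product $(v,v')$. An element $y$
of order 8 in $O_6^-(2)=W(E_6)$ has a Jordan block of size at least 5. Blocks
of odd size occur in pairs, so $y$ has a single block. Thus
$J=\ker(y-1)^3=\operatorname{im}(y-1)^3$ is totally isotropic, and the
preimage $A$ of $\F_2^2\otimes J$ in $2^{1+12}$ is elementary abelian.

Embed $D$ by sending $c$ to an element of order 3 in $GL_2(2)$, and $g$ to
$(\sigma,y)$ with $\sigma$ an involution. Then $[A,c]$ is a $D$-submodule
isomorphic to $\F_2^2\otimes J$, and $g^2$ has blocks $(2,2,1,1)$ on it. The
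ring $\F_2[D]/(c^2+c+1)$ is an Azumaya algebra over the finite local ring
$\F_2[\langle g^2\rangle]$, hence a $2\times2$ matrix algebra over it. Its
modules are therefore determined by the Jordan form of $g^2$. So $V$ is
isomorphic to a direct summand of $[A,c]$, and $G$ lies in (c).
\end{proof}

Propositions \ref{abelian}, \ref{centre}, \ref{centreless} and \ref{M20}
prove assertion (2) of the main Theorem. It remains to prove (1) for the
exceptional groups. We treat five of them with the Leech lattice and four
with the group $K*K$.

\begin{proposition}\label{Leech}
Assertion $(1)$ holds if $N=2^2\wr C_2$, $U_{64}$, $B_{192}$, $F_{384}$ or
$T_{192}$.
\end{proposition}

\begin{proof}
We choose a characteristic subgroup $H$ of $N$. In the first two cases $H$
is the unique subgroup $2^4$. In the next two it is the subgroup $B_{192}$
generated by the elements of order 3. In the last, $H=T_{192}$.

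By (K5), the group $O(L(H))/\{\pm1\}$ is the quotient of a subgroup of
$Co_1$ by a 2-group. It is therefore such a quotient of a subgroup of
$2^{1+24}.Co_1\subset\M$. So we are done unless some $x\ne1$ in $G$ acts on
$L(H)$ as $\eta=\pm1$. Suppose that there is such an $x$.

If $H=2^4$, then $G$ embeds in $\M$ by Proposition \ref{dich}.

If $H=T_{192}$, then $x$ acts as $\eta$ on $F(H)^*/F(H)$. By (K4),
$x\equiv\eta$ modulo 4 on $F(H)$. Having finite order, $x$ acts as $\eta$ on
$F(H)$, and so on all of $H^2(X,\Z)$. As $x$ fixes a K\"ahler class, we get
$x=1$, a contradiction.

If $H=B_{192}$, then $x$ commutes with $H$, as one sees on $F(H)$ and on
$L(H)$. The group $H$ has a normal subgroup $2^4$. Proposition \ref{dich},
applied to $H\langle x\rangle$, gives $H\subset S_8$. But a subgroup $C_4^2$
of $S_8$ has two orbits of length 4, so its normalizer is the 2-group
$D_8\wr C_2$. This contradicts $H=C_4^2\sd A_4$.
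\end{proof}

\begin{proposition}\label{rest}
Assertion $(1)$ holds if $N=C_2\times D_8$, $Q_8\circ Q_8$, $SD_{16}$ or
$T_{48}$.
\end{proposition}

\begin{proof}
Suppose that $N$ is normal in a group $N\langle\gamma\rangle$, that $\gamma$
acts on $N$ as $g$ does, and that $\gamma$ has order $m$ modulo $N$, where
$m/n$ is a power of 2. If $\gamma^m=g^m$, then $\gamma\mapsto g$ defines a
surjection $N\langle\gamma\rangle\to G$ with kernel of order $m/n$. By (d)
and (g), it suffices to find such a group in $P\times P$ or in $K*K$.

We use the notation of \ref{K}. In each case we embed $N$ in $\ker\lambda$
with $-1\in N$, and find $a\in K$ which normalizes $N$ and acts as $g$. We
regard $N$ as a subgroup of the first factor of $K*K$.

\emph{Case $N=Q_8\circ Q_8$ or $C_2\times D_8$.} Take $N=E$, or the
centralizer in $E$ of a non-central involution. Every automorphism of the
latter group extends to $E$. Indeed it induces an isometry of a subspace of
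the quadratic space $E/\{\pm1\}$, which extends by Witt's theorem; and the
automorphisms that are trivial modulo $\pm1$ are induced by elements of $E$.
So $a$ exists.

By Lemma \ref{odd}, either $k=1$ and $n\mid8$, or $N=E$, $k=3$ and
$n\mid12$. In the first case we take $a$ to be a 2-element. In both cases
$a^{8k}=1$, and $g^{8k}=1$ by Lemma \ref{basic}.

If $\lambda(a)=-1$, take $\gamma=(a,(w\otimes1)\tau)$ and $m=8k$. This works
because $(w\otimes1)\tau$ has multiplier $-1$ and has order 8, both in $K$
and modulo $\pm1$.

If $\lambda(a)=1$ and $k=1$, then $N\langle a\rangle$ is a 2-subgroup of
$\ker\lambda$, so it lies in $P$. Take $\gamma=(a,c)\in P\times P$ with $c$
of order 8, and $m=8$.

If $\lambda(a)=1$ and $k=3$, then $a^{12}$ and $g^{12}\in E$ induce the same
automorphism of $E$, so $a^{12}=\pm g^{12}$. The elements $w\otimes w$ and
$w\otimes s$ have multiplier 1 and order 4 modulo $\pm1$. Their fourth
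powers are $1$ and $-1$. For $j$ equal to one of them, $\gamma=(a,j)$ works
with $m=12$.

\emph{Case $N=SD_{16}$ or $T_{48}$.} Regard $N$ as a subgroup of $GL_2(3)$,
and embed it in $\ker\lambda$ by
$$x\mapsto x\otimes\operatorname{diag}(1,\det x).$$
The group $\Out(N)$ has order 2 and is generated by $x\mapsto(\det x)x$.
Since $qsq^{-1}=-s$, this automorphism is induced by $1\otimes q$. After
multiplying $g$ by an element of $N$, we may take $a=1$ or $a=1\otimes q$.

Put $m=4$ if $n\mid4$, and $m=6$ if $n=3$ or $6$. Both $a^m$ and $g^m$ lie
in the centre $\{\pm1\}$ of $N$. So we need $j\in\ker\lambda$ of order $m$
modulo $\pm1$, with $j^m$ equal to a prescribed sign; then $\gamma=(a,j)$
works. For $m=4$ take $w\otimes w$ or $w\otimes s$. For $m=6$ take
$(u\otimes u)\tau$ or $q\otimes u$, whose sixth powers are $1$ and $-1$.
\end{proof}

The main Theorem \ref{main} is now proved.

\begin{setup}
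{\bf Proof of Corollary \ref{cor}.}
(1) The Monster has the stated property by the main Theorem. A finite group
having $C_m$ as a subquotient has an element of order $m$. The groups $C_m$
with $m=54$ or $m$ a prime at most 19 are K3 groups. As shown in the proof
of \cite[Proposition 1.8]{OZ}, no other sporadic group has elements of all
these orders.

(2) Suppose that $N$ is exceptional. We show that the order of $GN$ has no
prime factor $p\ge5$. This is true of $N$, and of $n$ if $r\le4$. If $r>4$,
then $N$ is $C_2\times D_8$, $2^2\wr C_2$ or $Q_8\circ Q_8$, and only $p=5$
could divide $n$. These three groups contain $2^3$ and have no automorphism
of order 5, so $5\nmid n$ by Lemma \ref{odd}. The first assertion now
follows from Theorem \ref{main}(2), and the second from Burnside's
$p^aq^b$ theorem. \qed
\end{setup}

\end{document}
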